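\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}

\title{Steenrod squares of bounded nilpotence height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a set of Steenrod squares $\Sq^n$ has bounded nilpotence height if and only if the odd parts of the numbers $n-1$ are bounded. We also show that the height of $\Sq^n$ has order $\log n$ for almost all $n$, compute it for a three-parameter family of squares, and list all squares of height at most four.
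\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Nilpotence in the Steenrod algebra}

Milnor \cite{Mil} showed that every homogeneous element of positive degree in the mod $2$ Steenrod algebra $\A$ is nilpotent. Each generator therefore has a \emph{height}
$$h(n)=\min\{k:(\Sq^n)^k=0\},\qquad n\ge1.$$
The Adem relations compute any single value of $h$. Describing $h$ as a function of $n$ is an old problem; see \cite{Mon1} and Wood's survey \cite{Wood}.

The best known case is $h(2^s)=2s+2$. This was conjectured by Wilson; Davis proved the lower bound, and Walker and Wood \cite{WW} proved the upper bound. Their method was extended to the elements $P^s_t$ by Monks \cite{Mon2}, and to the corresponding elements at odd primes by Karaca \cite{Kar}.

Neighboring squares can behave quite differently. For $n\ge2$ write
\begin{equation}\label{eqn-m}
n-1=2^vm,\qquad m\text{ odd}.
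\end{equation}
Monks \cite{Mon1} showed that for odd $n$ the height depends only on $m$, and that
\begin{equation}\label{eqn-monks}
h(n)\le\lfloor\log_2(m+1)\rfloor+2,
\end{equation}
with equality when $m+1$ is a power of $2$. For instance, $\Sq^3,\Sq^5,\Sq^9,\Sq^{17},\dots$ all have height $3$. So $h(n)$ does not tend to infinity, and a first question is to find the sets of integers on which it stays bounded.

This calls for lower bounds. The earlier ones known to us depend on a long string of ones at the end of the binary expansion of $m$. They do not show that $h(n)$ is large for a typical $n$, or along a sequence such as $n=2^s+2$. Here we prove two bounds which hold for every $n\ge2$:
\begin{equation}\label{eqn-main}
h(n)\ge\alpha(n-1)+2,\qquad\qquad m<h(n)!\;2^{h(n)(h(n)+3)/2},
\end{equation}
where $\alpha(N)$ is the number of ones in the binary expansion of $N$. The second bound answers the question: the height is bounded exactly when $m$ is. The first determines the order of magnitude of $h(n)$ on a set of density one.

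We do not obtain a formula for $h(n)$ valid for all $n$. When $m$ has few ones, our estimates only place $h(n)$ between $(1-o(1))\sqrt{2\log_2m}$ and $4\log_2(m+1)$.

\subsection{Outline of this paper}

A product of $k$ squares is nonzero if and only if a corresponding monomial occurs in some element of a certain subring of $\F[t_1,\dots,t_k]$. This is a form of Milnor's duality, closely related to the stripping technique used in \cite{WW,Mon2}. Subsection \ref{subsec-pairing} sets it up and gives two ways to make new nonzero products from old ones. Subsection \ref{subsec-family} introduces a family of products which is stable under both, and recalls the upper bounds.

Section \ref{sec-lower} contains the lower bounds. In Subsection \ref{subsec-ones} we read the binary digits of $n-1$ from left to right and gain one factor of $\Sq^n$ at each one. Nothing is gained at a zero, so zeros need a separate argument. Subsection \ref{subsec-adem} finds an extreme term in an iterated Adem relation, and Subsection \ref{subsec-zeros} uses it to turn a run of about $k+\log_2k$ zeros into $k$ factors.

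In Section \ref{sec-heights} the two arguments are combined. The classification of sets of bounded height is Corollary \ref{cor-bounded}, and the exact values are in Subsection \ref{subsec-exact}. Section \ref{sec-data} is an appendix with a short table.

\section{Products of squares and polynomials}

\subsection{The Milnor pairing}\label{subsec-pairing}

We use the following facts from \cite{Mil}. The dual of $\A$ is the polynomial ring $\F[\xi_1,\xi_2,\dots]$, with $\deg\xi_j=2^j-1$, $\xi_0=1$, and
$$\Delta(\xi_j)=\sum_{i=0}^j\xi_{j-i}^{2^i}\otimes\xi_i.$$
The square $\Sq^a$ pairs to $1$ with $\xi_1^a$ and to $0$ with all other monomials.

A \emph{word} of length $k$ is a sequence $a=(a_1,\dots,a_k)\in\Z^k$. Put $\Sq^a=\Sq^{a_1}\cdots\Sq^{a_k}$, where $\Sq^0=1$ and negative squares are zero, and put $t^a=t_1^{a_1}\cdots t_k^{a_k}$. Let $f\mapsto f^{(k)}$ be the ring homomorphism given by
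\begin{equation}\label{eqn-xi}
\xi_j^{(k)}=\sum_{1\le i_1<\dots<i_j\le k}t_{i_1}^{2^{j-1}}t_{i_2}^{2^{j-2}}\cdots t_{i_j}\ \in\ \F[t_1,\dots,t_k].
\end{equation}
It is the iterated coproduct with $k$ tensor factors, followed in the $i$-th factor by $\xi_1\mapsto t_i$ and $\xi_j\mapsto0$ for $j>1$. Hence
\begin{equation}
\langle\Sq^a,f\rangle=\text{the coefficient of }t^a\text{ in }f^{(k)}.
\end{equation}

Call a monomial $f=\xi_1^{r_1}\cdots\xi_k^{r_k}$ a \emph{witness} for $a$ if this coefficient is $1$. Its \emph{weight} is $\wt(f)=r_1+\dots+r_k$. Since $\xi_j^{(k)}=0$ for $j>k$, the product $\Sq^a$ is nonzero if and only if $a$ has a witness.

The polynomial $\xi_k^{(k)}$ is the single monomial $t^\delta$, where $\delta=(2^{k-1},\dots,2,1)$. Therefore
\begin{equation}\label{eqn-shift}
f\text{ is a witness for }a\quad\Longleftrightarrow\quad\xi_kf\text{ is a witness for }a+\delta.
\end{equation}

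\begin{lem}\label{lem-append} Suppose $b\in\Z^k$ has a witness of weight at most $c$. Then $(2b_1,\dots,2b_k,c)$ has a witness of weight $c$.\end{lem}

\begin{proof} Let $f=\prod_j\xi_j^{r_j}$ be the given witness and set $g=\xi_1^{c-\wt(f)}\prod_j\xi_{j+1}^{r_j}$. By \eqref{eqn-xi},
$$\xi_j^{(k+1)}=\xi_j^{(k)}+\bigl(\xi_{j-1}^{(k)}\bigr)^2t_{k+1}.$$
The polynomial $g^{(k+1)}$ is a product of $c$ such factors, so the coefficient of $t_{k+1}^c$ in it is $(f^{(k)})^2$. This contains $t^{2b}$.\end{proof}

For $0\le l\le k$, let $d_l=(2^l-1,\,2^{l-1}-1,\dots,1,0,\dots,0)\in\Z^k$. Exactly the first $l$ entries of $d_l$ are odd.

\begin{lem}\label{lem-odd} We have the following:
\begin{enumerate}
\item A monomial $f$ is a witness for $b\in\Z^k$ if and only if $\xi_1\cdots\xi_lf^2$ is a witness for $d_l+2b$.
\item If all entries of $a\in\Z^k$ are odd, every witness for $a$ has the form $\xi_1\cdots\xi_kf^2$.
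\end{enumerate}\end{lem}

\begin{proof} Write $\partial_i=\partial/\partial t_i$. The operator $t_1\cdots t_l\,\partial_1\cdots\partial_l$ keeps the monomials whose first $l$ exponents are odd and kills the others. In a monomial of \eqref{eqn-xi} only the last variable has an odd exponent, so
$$\partial_i\xi_j^{(k)}=\bigl(\xi_{j-1}^{(i-1)}\bigr)^2.$$
This is a square, and all its derivatives vanish. So when the Leibniz rule is applied to a product of $\xi_j^{(k)}$'s, different derivatives must act on different factors. Every monomial is a square times a product of distinct $\xi_j$'s, and the second statement follows.

The displayed derivative is zero for $j>i$. Hence only one term of the Leibniz rule survives in
$$\partial_1\cdots\partial_l\bigl(\xi_1^{(k)}\cdots\xi_l^{(k)}\bigr)=\prod_{i=1}^l\bigl(\xi_{i-1}^{(i-1)}\bigr)^2=\prod_{i=1}^lt_i^{2^{l-i+1}-2}.$$
Our operator therefore sends $(\xi_1\cdots\xi_lf^2)^{(k)}$ to $t^{d_l}(f^{(k)})^2$. This proves the first statement.\end{proof}

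\subsection{A family of words and the upper bounds}\label{subsec-family}

The operations just described do not preserve constant words, so we work with a larger family. For $N\ge0$ and $e\in\Z$, define
\begin{equation}
w_k(N,e)=\bigl(N+1-2^{k-i}e\bigr)_{1\le i\le k},\qquad w_k(N)=w_k(N,1).
\end{equation}
The word $w_k(n-1,0)$ is $(n,\dots,n)$, and adding $\delta$ lowers $e$ by one. By \eqref{eqn-shift},
\begin{equation}\label{eqn-to-power}
\Sq^{w_k(n-1)}\ne0\quad\Longrightarrow\quad(\Sq^n)^k\ne0.
\end{equation}
Comparing entries gives three identities:
\begin{align}
w_{k+1}(2N+1)&=\bigl(2w_k(N),\,2N+1\bigr),\label{eqn-one}\\
w_k(2N)&=d_{k-1}+2w_k(N),\label{eqn-zero}\\
w_k(2N,0)&=d_k+2w_k(N).\label{eqn-diag}
\end{align}

The bounds in the next proposition are known; those for odd $n$ are due to Monks \cite{Mon1}. We include a proof since it is now short.

\begin{prop}\label{prop-upper} Let $n\ge2$, and let $m$ be as in \eqref{eqn-m}.
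\begin{enumerate}
\item If $n$ is odd, then $(\Sq^n)^k\ne0$ if and only if $\Sq^{w_k(m)}\ne0$. In particular $h(n)$ depends only on $m$ and satisfies \eqref{eqn-monks}.
\item For all $n\ge2$, we have $h(n)\le4\log_2(m+1)$.
\end{enumerate}\end{prop}

\begin{proof} Consider the words $w_k(N)$, $w_k(2N)$ and $w_k(2N,0)$. If the first has a witness, so does the second, by \eqref{eqn-zero} and Lemma \ref{lem-odd}. If the second has one, so does the third, by \eqref{eqn-shift}. If the third has one, so does the first, by \eqref{eqn-diag} and both parts of Lemma \ref{lem-odd}. Induction on $v$ gives the equivalence in the first statement. The first entry of $w_k(m)$ is $m+1-2^{k-1}$, and it must be nonnegative if there is a witness. This gives \eqref{eqn-monks}, which implies the second statement for odd $n$.

If $n$ is even, then $m+1=n$. Let $s=\lfloor\log_2n\rfloor\ge1$. The square $\Sq^n$ lies in the finite subalgebra $\A(s)$, which is spanned by the duals of the monomials $\xi_1^{r_1}\cdots\xi_{s+1}^{r_{s+1}}$ with $r_j<2^{s+2-j}$ \cite{Mil}. The top degree of $\A(s)$ is
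\begin{equation}\label{eqn-top}
\sum_{j=1}^{s+1}(2^{s+2-j}-1)(2^j-1)=(s-1)2^{s+2}+s+5.
\end{equation}
This is less than $4sn$, so $h(n)\le4s$.\end{proof}

\section{Nonzero products}\label{sec-lower}

\subsection{Binary ones}\label{subsec-ones}

To apply Lemma \ref{lem-append} repeatedly we must keep track of weights. For $k\ge1$ and $N\ge0$, call the pair $(k,N)$ \emph{good} if $w_k(N)$ has a witness of weight at most $2N-k+1$. By \eqref{eqn-to-power}, if $(k,n-1)$ is good then $h(n)>k$.

\begin{lem}\label{lem-digits} If $(k,N)$ is good, then $(k,2N)$ and $(k+1,2N+1)$ are good.\end{lem}

\begin{proof} Let $f$ be a witness for $w_k(N)$ with $\wt(f)\le2N-k+1$. By \eqref{eqn-zero} and Lemma \ref{lem-odd}, $\xi_1\cdots\xi_{k-1}f^2$ is a witness for $w_k(2N)$. Its weight is $k-1+2\,\wt(f)\le4N-k+1$.

Since $\wt(f)\le2N+1$, equation \eqref{eqn-one} and Lemma \ref{lem-append} give a witness for $w_{k+1}(2N+1)$ of weight $2N+1$. We need $2N+1\le2(2N+1)-k$, and this follows from $0\le\wt(f)\le2N-k+1$.\end{proof}

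\begin{thm}\label{thm-ones} For all $n\ge1$, we have $h(n)\ge\alpha(n-1)+2$.\end{thm}

\begin{proof} The pair $(1,0)$ is good, since $1$ is a witness for $w_1(0)=(0)$. Append the binary digits of $n-1$ one at a time, starting from the left. Lemma \ref{lem-digits} shows that $(\alpha(n-1)+1,\,n-1)$ is good.\end{proof}

\begin{example} For $n=6$ the digits of $n-1$ are $1,0,1$. The proof passes through the words $(0)$, $(0,1)$, $(1,2)$, $(2,4,5)$, with witnesses $1$, $\xi_1$, $\xi_1^3$, $\xi_1^2\xi_2^3$. So $(\Sq^6)^3$ pairs to $1$ with $\xi_1^2\xi_2^3\xi_3$.\end{example}

\subsection{An extreme term in the Adem relations}\label{subsec-adem}

Theorem \ref{thm-ones} gives only $h(2^s+2)\ge4$. To do better we first show that $w_k(N,e)$ has a witness once $e$ is sufficiently negative, whatever the digits of $N\ge1$ are.

In this subsection words have nonnegative entries. A word is \emph{admissible} if $a_i\ge2a_{i+1}$ for all $i<k$. Distinct admissible words of length $k$ give linearly independent elements of $\A$. For integers $0\le x<2y$ there is the Adem relation
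\begin{equation}\label{eqn-adem}
\Sq^x\Sq^y=\sum_{0\le j\le x/2}\binom{y-j-1}{x-2j}\Sq^{x+y-j}\Sq^j.
\end{equation}
See \cite{SE} for both facts. We keep zero entries, so that the relation preserves length. It replaces a word by lexicographically larger words of the same degree, so repeated use ends in a sum of admissible words.

Define
$$\mu(a)=\max_i\ 2^{i-1}(a_i-1).$$
Suppose \eqref{eqn-adem} is applied in positions $i$ and $i+1$. A nonzero term has $x-y+1\le j\le x/2$, so its entries $x'=x+y-j$ and $y'=j$ satisfy
\begin{equation}\label{eqn-mu}
2^{i-1}(x'-1)\le2^i(y-1),\qquad 2^i(y'-1)<2^{i-1}(x-1).
\end{equation}
The first inequality is strict unless $j=x-y+1$. In particular, Adem relations never increase $\mu$.

\begin{lem}\label{lem-adem} For all $k,N\ge1$, the word $u_k=w_k(N,-(k-1)N)$ has a witness. The sum of its entries is at most $k2^kN$.\end{lem}

\begin{proof} The entries of $u_k$ are $a_i=N+1+2^{k-i}(k-1)N$. Their sum is
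$$k(N+1)+(2^k-1)(k-1)N\le\bigl((k-1)2^k+k+1\bigr)N\le k2^kN.$$
We prove $\Sq^{u_k}\ne0$ by induction on $k$, the case $k=1$ being clear. Let $k\ge2$. The numbers $2^{i-1}(a_i-1)$ increase strictly with $i$, up to $\mu_k=2^{k-1}kN$.

Put $p_i=2^{k-i}kN+1$, so that $p_k=a_k$, and write $u_{k-1}=(c_1,\dots,c_{k-1})$. For $1\le i<k$,
$$2p_{i+1}-2-a_i=(2^{k-i}-1)N-1\ge0,\qquad a_i-p_{i+1}+1=c_i>0.$$
So \eqref{eqn-adem} applies to the pair $(a_i,p_{i+1})$. Its term $j=c_i$ is $(p_i,c_i)$, and the coefficient of this term is $1$, since both entries of the binomial coefficient equal $2p_{i+1}-2-a_i$.

Apply these relations for $i=k-1,\dots,1$ in turn, each time to the word
$$(a_1,\dots,a_i,\ p_{i+1},\ c_{i+1},\dots,c_{k-1}).$$
By \eqref{eqn-mu} and downward induction on $i$, this word attains the value $\mu_k$ only in position $i+1$, and all terms other than $j=c_i$ have $\mu<\mu_k$. We obtain
\begin{equation}\label{eqn-extreme}
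\Sq^{u_k}=\Sq^{\mu_k+1}\,\Sq^{u_{k-1}}+\text{(products }\Sq^b\text{ with }\mu(b)<\mu_k).
\end{equation}

The products in parentheses expand into admissible words with first entry at most $\mu_k$. By the inductive hypothesis, $\Sq^{u_{k-1}}$ is a nonempty sum of distinct admissible words. The first entry $b_1$ of each satisfies $b_1-1\le\mu_{k-1}$, so
$$2b_1\le2^{k-1}(k-1)N+2\le\mu_k+1.$$
These words remain admissible when $\mu_k+1$ is placed in front of them. Nothing else in \eqref{eqn-extreme} can cancel them, so $\Sq^{u_k}\ne0$.\end{proof}

\subsection{Runs of zeros}\label{subsec-zeros}

For a word $c$, write $\sigma_i(c)=c_1+\dots+c_i$. For $1\le j\le k$, let $\ell(\xi_j)$ be the exponent of the monomial
$$t_{k-j+1}^{2^{j-1}}\cdots t_{k-1}^2t_k$$
of $\xi_j^{(k)}$, and extend to monomials by $\ell(fg)=\ell(f)+\ell(g)$. The other monomials $t^c$ of $\xi_j^{(k)}$ are obtained by decreasing indices, and their first index is at most $k-j$. So they satisfy
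\begin{equation}\label{eqn-sigma}
\sigma_i(c)\ge\sigma_i(\ell(\xi_j))\ \text{ for all }i,\qquad\sigma_{k-j}(c)\ge\sigma_{k-j}(\ell(\xi_j))+2^{j-1}.
\end{equation}

For a positive multiple $M$ of $2^{k-1}$, set
$$g_M=\xi_k^{M/2^{k-1}}\prod_{j=1}^{k-1}\xi_j^{M/2^j}.$$
For $0\le l<k$, the exponents of $\xi_{l+1},\dots,\xi_k$ in $g_M$ add up to $M/2^l$. Hence $\wt(g_M)=M$ and $\ell(g_M)=(M,\dots,M)$.

\begin{lem}\label{lem-translate} Let $P\ge2^{k-1}$ be a power of $2$ and $M$ a positive multiple of $P$. Suppose that $f$ is a witness for $b\in\Z^k$ and that
$$\sigma_i(b)-\sigma_i(\ell(f))<P/2\qquad\text{for }1\le i<k.$$
Then $fg_M$ is a witness for $b+(M,\dots,M)$.\end{lem}

\begin{proof} The polynomial $g_M^{(k)}$ is a monomial times a product of factors $(\xi_j^{(k)})^{P/2^j}$ with $j<k$. As $P/2^j$ is a power of $2$, each such factor is the sum of the $(P/2^j)$-th powers of the monomials of $\xi_j^{(k)}$. By \eqref{eqn-sigma}, $g_M^{(k)}$ is therefore $(t_1\cdots t_k)^M$ plus monomials $t^c$ for which $\sigma_i(c)\ge iM+P/2$ for some $i<k$.

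Every monomial $t^{c'}$ of $f^{(k)}$ has $\sigma_i(c')\ge\sigma_i(\ell(f))$. For $c$ and $i$ as above we get $\sigma_i(c+c')>iM+\sigma_i(b)$, so $c+c'\ne b+(M,\dots,M)$. The only remaining contribution is $t^b\cdot(t_1\cdots t_k)^M$, and its coefficient is $1$.\end{proof}

The monomial $g_M$ contains a large power of $\xi_k$. We can spend it to bring the negative parameter $e$ of Lemma \ref{lem-adem} back to $1$.

\begin{prop}\label{prop-gap} Let $k,N\ge1$, let $P>k2^{k+1}N$ be a power of $2$, and let $M$ be a positive multiple of $P$. Then $(k,N+M)$ is good.\end{prop}

\begin{proof} Let $f$ be a witness for the word $u_k$ of Lemma \ref{lem-adem}, and let $D$ be the sum of the entries of $u_k$. Then $\wt(f)\le D$ and $\sigma_i(u_k)\le D<P/2$. By Lemma \ref{lem-translate}, $fg_M$ is a witness for $w_k(N+M,-(k-1)N)$.

Put $E=(k-1)N+1$, so that $k\le E\le kN\le M/2^{k-1}$. Then $\xi_k^E$ divides $g_M$, and by \eqref{eqn-shift} the monomial $fg_M/\xi_k^E$ is a witness for $w_k(N+M)$. Its weight is at most $D+M-E\le2M-k$.\end{proof}

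\section{Heights}\label{sec-heights}

\subsection{Sets of bounded height and growth}

\begin{thm}\label{thm-finite} Let $n\ge2$, let $m$ be the odd part of $n-1$, and let $h=h(n)$. Then
$$m<h!\;2^{h(h+3)/2}.$$
In particular, $h(n)\ge(1-o(1))\sqrt{2\log_2m}$ as $m\to\infty$.\end{thm}

\begin{proof} Write $n-1=2^{q_0}+\dots+2^{q_{r-1}}$ with $q_0<\dots<q_{r-1}$. Theorem \ref{thm-ones} gives $h\ge r+2\ge3$, which bounds the number of ones. We now bound the distances between them.

Fix $0\le j\le r-2$, and put $k=h-j\ge4$ and $P=2^{q_{j+1}-q_j}$. Then
$$\lfloor(n-1)/2^{q_j}\rfloor=1+M$$
for a positive multiple $M$ of $P$. Suppose $P>k2^{k+1}$. By Proposition \ref{prop-gap}, the pair $(k,1+M)$ is good. Append the last $q_j$ binary digits of $n-1$, exactly $j$ of which are ones. By Lemma \ref{lem-digits} the pair $(k+j,n-1)=(h,n-1)$ is good, contradicting $(\Sq^n)^h=0$.

So $2^{q_{j+1}-q_j}\le(h-j)2^{h-j+1}$ for each $j$. Multiplying these inequalities,
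$$m<2^{q_{r-1}-q_0+1}\le2\prod_{k=4}^hk2^{k+1}\le\prod_{k=1}^hk2^{k+1}=h!\;2^{h(h+3)/2}.$$
Taking logarithms gives $\log_2m\le h^2/2+O(h\log h)$.\end{proof}

\begin{cor}\label{cor-bounded} The function $h$ is bounded on a set of integers $n\ge2$ if and only if the odd part of $n-1$ is bounded on that set. For each $k$, the set of $n\ge2$ with $(\Sq^n)^k=0$ consists of finitely many even numbers and finitely many sequences $\{2^vm+1:v\ge1\}$ with $m$ odd.\end{cor}

\begin{proof} Combine Theorem \ref{thm-finite} with Proposition \ref{prop-upper}.\end{proof}

Thus the height tends to infinity along the even integers. For most $n$ it grows as fast as the upper bound allows, up to a constant factor.

\begin{cor} For each $\varepsilon>0$, the integers $n$ satisfying
$$\left(\tfrac12-\varepsilon\right)\log_2n\le h(n)\le4\log_2n$$
have density one.\end{cor}

\begin{proof} The upper bound holds for all $n\ge2$ by Proposition \ref{prop-upper}. By the law of large numbers, $\alpha(n-1)\ge(\frac12-\varepsilon)\log_2n$ on a set of density one, and Theorem \ref{thm-ones} applies.\end{proof}

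Near a power of $2$ we can also find the constant for odd $n$. The sequence $2^s+1$, on which the height is $3$, is the only exception.

\begin{cor} Fix an integer $c\ne1$. As $s\to\infty$,
$$h(2^s+c)\ge s-\log_2s-O(1).$$
If $c$ is odd, then $h(2^s+c)/s\to1$.\end{cor}

\begin{proof} Let $s$ be large. If $c\le0$, then $\alpha(2^s+c-1)=s-\alpha(-c)$, and we use Theorem \ref{thm-ones}. If $c\ge2$, apply Proposition \ref{prop-gap} with $N=c-1$, $M=P=2^s$ and $k=\lfloor s-\log_2(sN)\rfloor-2$. Its hypothesis holds because $k2^{k+1}N\le2^{s-1}$. For odd $c$, inequality \eqref{eqn-monks} gives $h(2^s+c)\le s+2$.\end{proof}

\subsection{Exact values}\label{subsec-exact}

The next statement extends Monks's computation for $m=2^r-1$ to all $m$ with a single zero in their binary expansion.

\begin{prop}\label{prop-exact} If $v\ge1$ and $1\le j\le r-2$, then
$$h\bigl(2^v(2^r-2^j-1)+1\bigr)=r+1.$$\end{prop}

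\begin{proof} Here $m=2^r-2^j-1$, so $\alpha(m)=r-1=\lfloor\log_2(m+1)\rfloor$. The lower bound of Theorem \ref{thm-ones} meets the upper bound \eqref{eqn-monks}.\end{proof}

We end by making Corollary \ref{cor-bounded} explicit for $k\le4$.

\begin{lem}\label{lem-four} For every $\rho\ge3$, the word $w_4(2^\rho+1)$ has a witness.\end{lem}

\begin{proof} For $\rho=3$ the word is $(2,6,8,9)$, and the Adem relations give
$$\Sq^2\Sq^6\Sq^8\Sq^9=\Sq^7\Sq^9\Sq^9=\Sq^{21}\Sq^3\Sq^1\ne0.$$

For $\rho=4$ it suffices, by \eqref{eqn-shift}, to treat $w_4(17,2)=(2,10,14,16)$. This product equals $\Sq^{11}\Sq^{15}\Sq^{16}$, and $(11,15,16)=d_2+2(4,7,8)$. It is nonzero by Lemma \ref{lem-odd}, since
$$\Sq^4\Sq^7\Sq^8=\Sq^{11}\Sq^8+\Sq^9\Sq^{10}=\Sq^{19}+\Sq^{17}\Sq^2.$$

For $\rho\ge5$ we start from $b=w_4(1,-1)=(10,6,4,3)$. We have
$$\Sq^b=\Sq^{10}\Sq^9\Sq^3\Sq^1=\Sq^{17}\Sq^5\Sq^1,\qquad(17,5,1)=d_3+2(5,1,0).$$
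The monomial $\xi_1^3\xi_2$ is a witness for $(5,1,0)$, so $f=\xi_1^7\xi_2^3\xi_3$ is a witness for $b$. In four variables $\ell(f)=(0,4,8,11)$, and the differences $\sigma_i(b)-\sigma_i(\ell(f))$ are $10,12,8$. Lemma \ref{lem-translate} applies with $M=P=2^\rho$ and shows that $fg_M$ is a witness for $w_4(2^\rho+1,-1)$. Dividing by $\xi_4^2$ gives a witness for $w_4(2^\rho+1)$.\end{proof}

\begin{thm}\label{thm-four} The squares of height at most $4$ are the following.
\begin{enumerate}
\item $h(n)=2$ if and only if $n=1$.
\item $h(n)=3$ if and only if $n=2^v+1$ with $v\ge1$.
\item $h(n)=4$ if and only if $n$ is $2$, $6$, $3\cdot2^v+1$ or $5\cdot2^v+1$, with $v\ge1$.
\end{enumerate}\end{thm}

\begin{proof} Clearly $h(1)=2$. Let $n\ge2$ and $h(n)\le4$. Theorem \ref{thm-ones} gives $\alpha(m)\le2$, so $m=1$ or $m=2^\rho+1$ with $\rho\ge1$. Lemma \ref{lem-four} excludes $\rho\ge3$, by Proposition \ref{prop-upper} for odd $n$ and by \eqref{eqn-to-power} for even $n$. So $m\in\{1,3,5\}$.

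For odd $n$, Theorem \ref{thm-ones} and \eqref{eqn-monks} show that these values of $m$ give heights $3,4,4$. The even cases are $n=2,4,6$. We have $h(2)=4$ and $h(4)=6$ by \cite{WW}. Finally $h(6)\ge4$ by Theorem \ref{thm-ones}, and $(\Sq^6)^4=0$ because $\A(2)$ has top degree $23$ by \eqref{eqn-top}.\end{proof}

\section{Appendix: Data}\label{sec-data}

The table lists the odd $m<64$ for which the results above determine the common height of the squares $\Sq^{2^vm+1}$, $v\ge1$. The middle column is Monks's family. The last column comes from Proposition \ref{prop-exact}, except for $m=9$, which comes from Lemma \ref{lem-four} and \eqref{eqn-monks}. By Theorem \ref{thm-four}, no further values of $m$ belong in the first two rows.

\begin{center}
\begin{tabular}{| c | c | l |}
\hline
height & $m=2^r-1$ & other $m$\\
\hline
3 & 1 & \\
4 & 3 & 5\\
5 & 7 & 9, 11, 13\\
6 & 15 & 23, 27, 29\\
7 & 31 & 47, 55, 59, 61\\
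8 & 63 & \\
\hline
\end{tabular}
\end{center}

\end{document}
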